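\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\km}{k_{\rm min}}
\newcommand{\kma}{k_{\rm max}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Exact Boson Peak of Strongly Disordered Spring Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple cubic lattice with independent random scalar springs. For an arbitrary spring distribution, we prove that the specific heat equals that of independent oscillators, each held by six springs, up to an error whose order we determine exactly. For $P(k)\propto k^{\gamma-1}$ above a cut-off $\km$, with $0\le\gamma<1/4$, this solves the boson peak problem in the limit $\km\to0$. The case $\gamma=0$ is the $1/k$ model of Kantelhardt, Russ, and Bunde. We obtain (i) the position, height, and shape of the peak in the density of states and (ii) the shape of the specific-heat hump and the exponent $x=3-12\gamma$ that relates its height to its position. The $1/k$ model thus has $x=3$, with a logarithmic correction, instead of the fitted value $2.1$. We also prove (iii) a sum rule which forces the localization length at the peak, if it is finite, to diverge as a power of $1/\km$.
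\end{abstract}

\maketitle

Glasses have more vibrational states at low frequencies than their sound velocities account for \cite{zeller,buchenau}. The surplus, known as the boson peak, is seen as a maximum of $Z(\omega)/\omega^2$, where $Z(\omega)$ is the density of states (DOS).

In calorimetry it appears as a hump in $c_V(T)/T^3$. Liu and von L\"ohneysen \cite{liu} found that, across many materials, the height of the hump and its temperature are tied by
\begin{equation}\label{law}
c_V(T_{\rm hump})/T_{\rm hump}^3\sim T_{\rm hump}^{-x},
\end{equation}
where $x$ is roughly $2$.

Lattices with random springs are the simplest models that produce such a peak \cite{schirm,taraskin}. Our starting point is the work of Kantelhardt, Russ, and Bunde \cite{krb}, who drew the springs from $P(k)\propto1/k$ on $[\km,\kma]$. Their simulations gave a peak far below the Debye frequency $\omega_D$, a nearly universal hump with $x\approx2.1$, and localized modes above about $3\omega_{\rm peak}$. K\"ohler, Ruocco, and Schirmacher \cite{koehler} later found that an inverse power law permits an arbitrarily high peak within the coherent potential approximation. Amir et al.\ treated related off-lattice networks by moment, renormalization, and percolation arguments \cite{amir10,amir13}. Soft local oscillators and clusters of weak bonds have also been proposed as the source of the peak \cite{gurevich,weak}.

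The closest rigorous results come from the random conductance model. There, sites with six weak bonds are known to act as traps, and $\Prob(k_e\le k)\sim k^{1/4}$ is the threshold for the local limit theorem \cite{bkm,ads}. Flegel \cite{flegel} proved that for heavier tails the lowest eigenvalue in a large box is asymptotically the smallest sum of six springs at a site. These results concern a fixed distribution. The boson peak, as we shall see, sits at the moving cut-off, and finding it requires control of the whole low-frequency spectrum, uniformly in the distribution. To our knowledge, its position, height, and shape have not been derived for these lattices without an uncontrolled approximation.

In this work we prove such a uniform estimate, with an error of optimal order. It gives the DOS and the specific heat at strong disorder explicitly, and it fixes the exponent in Eq.~(\ref{law}). We then bound the localization length. All results are analytical.

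To be specific, we put unit masses on the sites $i$ of the simple cubic lattice and set $\hbar=k_B=1$. The bonds $e$ carry independent, identically distributed springs $k_e$, which are positive and bounded. The squared frequencies are the eigenvalues of
\begin{equation}
(Hu)_i=\sum_{j\sim i}k_{ij}(u_i-u_j),\qquad
{\cal E}(u)\equiv(u,Hu)=\sum_ek_e(\nabla_eu)^2 .
\end{equation}
The DOS per site is the limit of the averaged DOS of periodic lattices with $N\to\infty$ sites. We write it as $Z(\omega)\,d\omega$ without assuming that it has a density. Disorder averages are denoted by $\av{\cdot}$. We define
\begin{equation}
K_i=\sum_{j\sim i}k_{ij},\qquad q(k)=\Prob(k_e\le k),\qquad
B_n=\sup_{k>0}\frac{q(k)^n}{k^{3/2}} .
\end{equation}
Thus $\sqrt{K_i}$ is the Einstein frequency of site $i$, at which it vibrates when its neighbors are clamped. The letter $C$ stands for positive constants that do not depend on the distribution.

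Our main example, in units where $\kma=1$, is
\begin{equation}\label{power}
P(k)\propto k^{\gamma-1},\quad k\in[\ep,1],\qquad
\ep=\km/\kma,\qquad L=\ln(1/\ep).
\end{equation}
The model of Ref.~\cite{krb} is $\gamma=0$. It was motivated there by springs $k\propto e^{-a/a^*}$ with uniformly distributed neighbor distances $a$. Weighting the distances by $e^{-\gamma a/a^*}$, as in free-volume theory \cite{cohen}, gives $\gamma>0$.

We begin with the DOS for a general distribution. It costs six weak springs to detach one site and at least ten to detach anything larger. The following theorem shows that the latter cost controls everything that the Einstein frequencies miss, including the sound waves.

\medskip\noindent{\bf Theorem 1.} {\it Let $f\in C^2[0,\infty)$ satisfy $f(0)=f'(0)=0$ and $\|f\|\equiv\sup|f''|+\int_0^\infty|f'|<\infty$. For every spring distribution and every $\lambda>0$,
\begin{equation}\label{main}
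\Big|\int f(\lambda/\omega^2)Z(\omega)\,d\omega-\av{f(\lambda/K_0)}\Big|\le C\|f\|\,\beta,\qquad
\beta\equiv\sup_{k\ge\lambda}q(k)^{10}\Big(\frac\lambda k\Big)^{3/2}\le B_{10}\lambda^{3/2}.
\end{equation}}

\noindent{\it Proof.} We rescale the springs so that $\lambda=1$. Then $0<\beta\le1$, and
\begin{equation}\label{tail}
q(k)^{10}\le\beta k^{3/2}\qquad(k\ge1).
\end{equation}
We work on a periodic lattice, with $N$ large depending on $\beta$. Let $G$ be the inverse of $H$ on vectors orthogonal to the constants, extended by zero. The integral in Eq.~(\ref{main}) is the limit of $N^{-1}\av{\tr f(G)}$, since the single zero mode does not contribute as $N\to\infty$. We will split $G$ into a diagonal part, a part of small rank, and a part of small Hilbert--Schmidt norm $\|\cdot\|_2$. The use of detours around weak bonds follows Refs.~\cite{bkm,ads}, and the use of this norm is in the spirit of the Birman--Schwinger method.

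(a) {\it Separating single sites.} Let $m_i$ be the largest spring at site $i$. Let $S$ be the set of sites with $m_i<m_j$ for all six neighbors $j$. No two sites of $S$ are adjacent. Every vector is therefore uniquely of the form $u=v+h$, where $v$ is supported on $S$ and $Hh=0$ on $S$. Moreover, ${\cal E}(u)=\sum_{i\in S}K_iv_i^2+{\cal E}(h)$.

Let $A$ be the diagonal matrix with entries $1/K_i$ on $S$ and $0$ elsewhere, and put $D=G-A$. For a force $F$ of zero sum we have $(F,GF)=\max_u[2(F,u)-{\cal E}(u)]$. Maximizing over $v$ leaves
\begin{equation}\label{D}
(F,DF)=\max_h\,[2(F,h)-{\cal E}(h)]\ge0 .
\end{equation}

(b) {\it Detours.} Let $Q_e$ be the set of bonds in a cube of side $\ell$ centered on $e$. We call a site near $e$ if it is an end of $e$ or a neighbor of one. We fix $\ell$ so large that $Q_e$ contains all bonds of these sites and has the following property. If at most nine bonds are deleted from $Q_e$, then any two sites near $e$ that each keep a bond are still joined by a path in $Q_e$.

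Such an $\ell$ exists. A finite set of two or more sites meets at least five lattice lines parallel to the axes, and each line contains at least two of its boundary bonds. After at most nine deletions from the infinite lattice, every site that is not isolated therefore lies in the infinite component, which is unique. If no $\ell$ worked, there would be counterexamples with $\ell\to\infty$ and a fixed pair of sites. Along a subsequence, the deleted sets would converge bond by bond to a set of at most nine bonds. A finite path joins the two sites and avoids this limit. The same path is admissible for large $\ell$ in the subsequence, which is a contradiction.

Let $w_e$ be the tenth smallest spring in $Q_e$, and delete the bonds of $Q_e$ with $k<w_e$. At most one site near $e$ is isolated, since two such sites would require eleven deletions. If an end $i$ of $e$ is isolated, then $m_i<w_e\le m_j$ for all its neighbors. Hence $i\in S$, and $h_i$ is a weighted mean of the neighboring values. In every case, $|\nabla_eh|\le|h_j-h_l|$ for two sites $j,l$ near $e$ that are not isolated.

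Applying the Cauchy--Schwarz inequality along the path from $j$ to $l$ gives $w_e(\nabla_eh)^2\le C\sum_{e'\in Q_e}k_{e'}(\nabla_{e'}h)^2$. Summing over $e$, we find $\sum_ew_e(\nabla_eh)^2\le C{\cal E}(h)$. Equation~(\ref{D}) then yields, for every bond field $\phi$,
\begin{equation}\label{thomson}
(F,DF)\le C\sum_e\phi_e^2/w_e\qquad\text{if }F=\nabla^*\phi .
\end{equation}

(c) {\it Averages.} Put $\rho_e=\min(1,1/w_e)$ and $a_i=\min(1,1/m_i)$. A union bound gives $\Prob(w_e\le k)\le Cq(k)^{10}$. Also $\rho_e^n=\int_1^\infty{\bf 1}(w_e\le k)\,nk^{-n-1}dk$, and likewise for $a_i$. From Eq.~(\ref{tail}) we obtain
\begin{equation}\label{mom}
\Prob(w_e<1)\le C\beta,\qquad\av{\rho_e^2}\le C\beta,\qquad
\av{\rho_e}\le\int_0^\infty\min(1,C\beta k^{3/2})\frac{dk}{k^2}\le C\beta^{2/3}.
\end{equation}
If $m_i\le k$ and $w_e\le k'$, then the six springs at $i$ are at most $k$, and at least four other springs in $Q_e$ are at most $k'$. This has probability at most $Cq(k)^6q(k')^4\le C\beta k^{9/10}k'^{\,3/5}$ for $k,k'\ge1$. If $m_i\le k$ and $i\notin S$, then the eleven springs at $i$ and at one of its neighbors are all at most $k$. This has probability at most $6q(k)^{11}$. Integrating these two bounds gives, for all $i$ and $e$,
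\begin{equation}\label{mixed}
\av{a_i\rho_e}\le C\beta,\qquad\av{a_i^2\,{\bf 1}(i\notin S)}\le C\beta .
\end{equation}

(d) {\it Removing long waves and weak regions.} Let $\Pi_0$ project on the wave vectors with $|{\bf p}|>p_0\equiv\beta^{1/3}$. Put $J=\nabla(\nabla^*\nabla)^{-1}\Pi_0$, so that $\nabla^*J=\Pi_0$. Let $\Pi$ be the orthogonal projection on the space of forces with $F=\Pi_0F$ and $(JF)_e=0$ whenever $w_e<1$. By Eq.~(\ref{mom}), the codimension $\nu$ of this space satisfies
\begin{equation}\label{nu}
\av\nu\le CN(p_0^3+\beta)\le CN\beta .
\end{equation}
Taking $\phi=JF$ in Eq.~(\ref{thomson}) shows that
\begin{equation}
0\le D'\equiv\Pi D\Pi\le\Pi M\Pi,\qquad M\equiv CJ^*\rho J,
\end{equation}
where $\rho$ is the diagonal matrix of the $\rho_e$. In particular, $\|D'\|_2\le\|M\|_2$.

The Fourier multiplier of $J^*J$ is at most $C|{\bf p}|^{-2}$ and vanishes for $|{\bf p}|\le p_0$. In three dimensions, the entries of $J^*J$ and $JJ^*$ are therefore bounded by $C$, and $\sum_{e,e'}(JJ^*)_{ee'}^2=\tr(J^*J)^2\le CN/p_0$. The variables $\rho_e$ and $\rho_{e'}$ are independent unless $Q_e$ and $Q_{e'}$ overlap. Using Eq.~(\ref{mom}), we get
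\begin{equation}\label{HS}
\av{\|M\|_2^2}=C\sum_{e,e'}\av{\rho_e\rho_{e'}}(JJ^*)_{ee'}^2\le CN\big(\beta+\beta^{4/3}/p_0\big)\le CN\beta .
\end{equation}
Similarly, with $a$ the diagonal matrix of the $a_i$, Eq.~(\ref{mixed}) gives
\begin{equation}\label{aM}
\av{\tr aM}=C\sum_{i,e}J_{ei}^2\av{a_i\rho_e}\le CN\beta .
\end{equation}

(e) {\it Comparing traces.} The nonnegative matrices $G$ and $A+D'$ differ by a matrix of rank at most $2\nu$. Their eigenvalue counting functions thus differ by at most $2\nu$, so that
\begin{equation}
|\tr f(G)-\tr f(A+D')|\le2\nu\|f\| .
\end{equation}
Klein's inequality \cite{carlen} states that $\tr[\psi(Y)-\psi(X)-\psi'(X)(Y-X)]\ge0$ for symmetric $X,Y$ and differentiable convex $\psi$. Applied to $\psi(\tau)=\|f\|\tau^2/2\pm f(\tau)$, it gives
\begin{equation}
|\tr f(A+D')-\tr f(A)-\tr f'(A)D'|\le\tfrac12\|f\|\,\|M\|_2^2 .
\end{equation}
The assumptions on $f$ imply $|f'(\tau)|\le C\|f\|\min(1,\tau)$. Hence $|\tr f'(A)D'|\le C\|f\|\tr(a\Pi M\Pi)$. Writing $\Pi=1-(1-\Pi)$ and using $0\le a\le1$, we find
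\begin{equation}
\tr(a\Pi M\Pi)=\|M^{1/2}\Pi a^{1/2}\|_2^2\le2\tr aM+2\tr(1-\Pi)M\le2\tr aM+\nu+\|M\|_2^2 .
\end{equation}
Finally, $|f(1/K_i)|\le\|f\|a_i^2$. Therefore $\tr f(A)$ differs from $\sum_if(1/K_i)$ by at most $\|f\|\sum_{i\notin S}a_i^2$. By Eqs.~(\ref{mixed}), (\ref{nu}), (\ref{HS}), and (\ref{aM}), each of these errors has mean at most $CN\|f\|\beta$. Dividing by $N$ and letting $N\to\infty$ proves the theorem. \hfill$\square$

\medskip
We now apply this to the distribution (\ref{power}) with fixed $0\le\gamma<1/4$. Let $g(y)$ be the sixfold convolution of the function $y^{\gamma-1}{\bf 1}(y\ge1)$. With $I(y)=\int_1^yz^{\gamma-1}dz$, we define the shape function and the height scale
\begin{equation}
\Phi(y)=\frac{2g(y)}{\sqrt y},\qquad\Lambda=\frac{\ep^{-3/2}}{I(1/\ep)^6}.
\end{equation}
Thus $\Lambda=\ep^{-3/2}L^{-6}$ for $\gamma=0$, and $\Lambda\simeq\gamma^6\ep^{6\gamma-3/2}$ for $\gamma>0$. The small parameter is
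\begin{equation}
\eta=L^{-4}\quad(\gamma=0),\qquad\eta=\ep^{\min(4\gamma,\,3/2-6\gamma)}\quad(\gamma>0).
\end{equation}
To describe the DOS at a relative resolution $\delta\le1$, we fix a smooth probability density $\chi$ supported in $[-1,1]$ and put
\begin{equation}
R_\delta(\omega)=\int\frac{Z(\omega')}{\omega'^2}\,\frac1\delta\,
\chi\Big(\frac{\ln(\omega'/\omega)}\delta\Big)\frac{d\omega'}{\omega'} .
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $\ep\to0$ and $\delta\to0$ with $\eta/\delta^3\to0$. Then
\begin{equation}\label{dos}
\sup_{\omega>0}\big|R_\delta(\omega)/\Lambda-\Phi(\omega^2/\ep)\big|\to0 .
\end{equation}
The function $\Phi$ is log-concave in $\ln y$ and has a unique maximum, at a point $y_*>6$. The global maximum of $R_\delta$ therefore has position $\omega_{\rm peak}\simeq\sqrt{y_*\ep}$ and height $\simeq\Phi(y_*)\Lambda$.}

\medskip\noindent{\it Proof.} We have $q(\ep y)=I(y)/I(1/\ep)$ for $1\le y\le1/\ep$. Here $I(y)=\ln y$ for $\gamma=0$, and $I(y)\le y^\gamma/\gamma$ otherwise. It follows that
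\begin{equation}\label{B10}
\frac{B_{10}}\Lambda=I(1/\ep)^{-4}\max_{1\le y\le1/\ep}\frac{I(y)^{10}}{y^{3/2}}\le C_\gamma\eta .
\end{equation}
We use Theorem 1 with $\lambda=\omega^2$ and $f(\tau)=\tau^{3/2}\delta^{-1}\chi(-\ln\tau/2\delta)$, for which $\|f\|\le C\delta^{-3}$. It shows that replacing $Z$ by the density $Z_E$ of $\sqrt{K_0}$ changes $R_\delta/\Lambda$ by at most $C_\gamma\eta/\delta^3$.

The density of $K_0/\ep$ equals $g(y)/I(1/\ep)^6$ for $y\le1/\ep$, and it is no larger than this expression beyond. Hence $Z_E(\omega)/\Lambda\omega^2$ equals $\Phi(\omega^2/\ep)$ for $\omega\le1$ and lies between $0$ and $\Phi(\omega^2/\ep)$ for $\omega>1$. Since one of six numbers with sum $y$ is at least $y/6$,
\begin{equation}\label{gbound}
g(y)\le Cy^{\gamma-1}I(y)^5 .
\end{equation}
Thus $\Phi(y)\to0$ as $y\to\infty$, because $\gamma<1/4$. As $\Phi$ is continuous and vanishes for $y\le6$, it is uniformly continuous in $\ln y$. This proves Eq.~(\ref{dos}).

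For the shape, denote the six summands by $y_n$. Change variables from the $\ln y_n$ to $\ln y$ and $v_n=\ln(y_n/y_6)$, $n\le5$, with $v_6=0$. The Jacobian is one, and
\begin{equation}
yg(y)=\int d^5v\prod_{n=1}^6e^{\gamma u_n}{\bf 1}(u_n\ge0),\qquad
u_n=\ln y+v_n-\ln\sum_{l=1}^6e^{v_l}.
\end{equation}
Each $u_n$ is concave in $(\ln y,v)$, so the integrand is log-concave. By Pr\'ekopa's theorem \cite{prekopa}, marginals of log-concave functions are log-concave. Hence $yg$ and $\Phi$ are log-concave in $\ln y$, and the maximizers of $\Phi$ form an interval.

The substitution $y_n=1+(y-6)z_n$ turns $g$ into an integral over a fixed simplex, which is analytic for $y>6$. A nonconstant analytic function cannot be constant on an interval, so the maximizer is unique. \hfill$\square$

\medskip
For the $1/k$ model, inserting $y=\sum_ny_n$ into the convolution gives the shape as an iterated integral:
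\begin{equation}
\Phi(y)=\frac{12\,F_5(y-1)}{y^{3/2}},\qquad
F_n(y)=n\int_n^yF_{n-1}(z-1)\frac{dz}z\quad(y\ge n),
\end{equation}
where $F_0=1$ and $F_n(y)=0$ for $y<n$. The peak frequency is a fixed multiple of $\sqrt{\km}$, and the height is proportional to $\km^{-3/2}L^{-6}$.

The Debye level $3/\omega_D^3$ is set by a different scale. We have $\omega_D=(6\pi^2)^{1/3}\sqrt\sigma$, where the squared sound velocity is given by the homogenization formula \cite{biskup}
\begin{equation}\label{sigma}
\sigma=\inf_\varphi\sum_{\mu=1}^3\big\langle k_\mu(\delta_{\mu1}+\nabla_\mu\varphi)^2\big\rangle .
\end{equation}
Here $k_\mu$ is the spring leaving the origin in direction $\mu$, and $\varphi$ runs over stationary square-integrable fields.

For $\gamma=0$, the critical path argument \cite{ahl} gives $\sigma=\ep^{p_c+o(1)}$, where $p_c\approx0.249$ is the bond percolation threshold. We recall the proof. The bonds with $k>\ep^p$ have concentration $p$. For $p>p_c$, the quantity (\ref{sigma}) is positive for unit springs at concentration $p$ \cite{gm,bb}, so $\sigma/\ep^p$ is bounded below. For $p<p_c$, the cluster diameters have exponential tails \cite{grimmett}. Choose $\varphi_i$ so that $i_1+\varphi_i$ is the mean first coordinate of the cluster of $i$. Only bonds with $k\le\ep^p$ then contribute to Eq.~(\ref{sigma}), so $\sigma/\ep^p$ is bounded above.

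Combining this with Theorem 2, we find for the $1/k$ model
\begin{equation}\label{ratio}
\frac{\omega_D}{\omega_{\rm peak}}=\ep^{-(1-p_c)/2+o(1)},\qquad
\frac{R_\delta(\omega_{\rm peak})}{3/\omega_D^3}=\ep^{-3(1-p_c)/2+o(1)} .
\end{equation}
The peak lies far below the percolation frequency $\ep^{p_c/2}$, and its excess over the Debye level diverges as a power of $1/\ep$. For $\gamma>0$ we have $q(k)\le k^\gamma$. At least half of the springs then exceed $2^{-1/\gamma}$, and $\sigma$ stays of order one. The two ratios in Eq.~(\ref{ratio}) are then of order $\ep^{-1/2}$ and $\ep^{6\gamma-3/2}$.

Next we consider the specific heat and its Einstein counterpart,
\begin{equation}
c_V(T)=\int W(\omega^2/T^2)Z(\omega)\,d\omega,\qquad c_E(T)=\av{W(K_0/T^2)},
\end{equation}
where
\begin{equation}\label{W}
W(\tau)=\frac\tau{4\sinh^2(\sqrt\tau/2)}=\prod_{n\ge1}\Big(1+\frac\tau{4\pi^2n^2}\Big)^{-2}.
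\end{equation}
The product shows that $W$ is decreasing, strictly convex in $\tau$, and log-concave in $\ln\tau$. No smoothing is needed here, and the error estimate is sharp.

\medskip\noindent{\bf Theorem 3.} {\it For every spring distribution with $B_{10}<\infty$, we have $c_V\ge c_E$ at all temperatures, and
\begin{equation}\label{sharp}
\frac{B_{10}}C\le\sup_{T>0}\frac{c_V(T)-c_E(T)}{T^3}\le CB_{10},\qquad
\frac{B_6}C\le\sup_{T>0}\frac{c_V(T)}{T^3}\le CB_6 .
\end{equation}
For the distribution (\ref{power}) with $0\le\gamma<1/4$ and $\ep\le1/2$,
\begin{equation}\label{hump}
\sup_{T>0}\Big|\frac{c_V(T)}{\Lambda T^3}-\Psi\Big(\frac T{\sqrt\ep}\Big)\Big|\le C_\gamma\eta,\qquad
\Psi(t)=\frac1{t^3}\int_6^\infty g(y)W(y/t^2)\,dy .
\end{equation}
The function $\Psi$ is log-concave in $\ln t$ and has a unique maximum, at a point $t_*$.}

\medskip\noindent{\it Proof.} Jensen's inequality gives $W(H/T^2)_{ii}\ge W(K_i/T^2)$, so $c_V\ge c_E$. The upper bound on $c_V-c_E$ is Theorem 1 with $f(\tau)=W(1/\tau)$ and $\lambda=T^2$.

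For the lower bound, choose $k$ with $q(k)^{10}\ge B_{10}k^{3/2}/2$ and set $T^2=k$. Then $q(k/256)^{10}\le B_{10}(k/256)^{3/2}\le2^{-11}$, so $q(k/256)\le1/2$. Fix a bond $ij$. With probability at least $q(k)^{10}/2$, its spring exceeds $k/256$ while the ten adjoining springs are at most $k$.

Let $\mu_\pm$ be the eigenvalues of the $2\times2$ block of $H/k$ on the sites $i,j$. Jensen's inequality in the eigenbasis of this block gives
\begin{equation}
W(H/k)_{ii}+W(H/k)_{jj}-W(K_i/k)-W(K_j/k)\ge W(\mu_+)+W(\mu_-)-W(K_i/k)-W(K_j/k).
\end{equation}
The right side is positive by strict convexity, since the block has the same trace as its diagonal and a nonzero off-diagonal entry. On the event above it is a continuous function of the springs. As $k_{ij}/k\to\infty$, it tends uniformly to a limit that is at least $W(5)$. By compactness, it is at least $1/C$ on the whole event. Averaging gives $c_V-c_E\ge q(k)^{10}/C\ge B_{10}T^3/C$.

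The second pair of bounds in Eq.~(\ref{sharp}) follows from $B_{10}\le B_6$ and
\begin{equation}
c_E(\sqrt k)\ge W(6)q(k)^6,\qquad
c_E(T)=\int_0^\infty\Prob(K_0\le T^2\tau)\,|W'(\tau)|\,d\tau\le CB_6T^3 .
\end{equation}

For Eq.~(\ref{hump}), we replace $c_V$ by $c_E$ at the cost (\ref{B10}) and insert the density of $K_0/\ep$ found above. Since $t^{-3}W(y/t^2)\le Cy^{-3/2}$, the remaining error is at most $C\int_{1/\ep}^\infty g(y)y^{-3/2}dy$. By Eq.~(\ref{gbound}), this is at most $C_\gamma\eta$.

Dominated convergence with the same bounds shows that $\Psi\to0$ as $t\to0$ and as $t\to\infty$. In logarithmic variables, $t^3\Psi$ is a convolution of log-concave functions, so $\Psi$ is log-concave in $\ln t$. It is also analytic, and its maximum is therefore unique. \hfill$\square$

\medskip
Equation~(\ref{hump}) shows that the humps for different $\ep$ collapse asymptotically onto one curve, as the simulations \cite{krb} suggested. The convergence is uniform in $T$, so it also locates the global maximum. We obtain $T_{\rm hump}\simeq t_*\sqrt\ep$ and a height $\simeq\Psi(t_*)\Lambda$. Eliminating $\ep$ gives
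\begin{equation}\label{result}
\frac{c_V(T_{\rm hump})}{T_{\rm hump}^3}\simeq
\begin{cases}
t_*^3\,\Psi(t_*)\;T_{\rm hump}^{-3}\,[2\ln(1/T_{\rm hump})]^{-6},&\gamma=0,\\[1mm]
\gamma^6\,\Psi(t_*)\,(T_{\rm hump}/t_*)^{-(3-12\gamma)},&0<\gamma<1/4 .
\end{cases}
\end{equation}
The exponent in Eq.~(\ref{law}) is therefore
\begin{equation}
x=3-12\gamma .
\end{equation}
For $\gamma\ge1/4$ we have $B_6\le1$, and the height stays bounded as $\ep\to0$.

The value $x\approx2.1$ is thus not the asymptotic exponent of the $1/k$ model. It was fitted over $4.6\le L\le10.4$, where even the leading term in Eq.~(\ref{result}) is far from a pure power: its local exponent is $3-12/L$. Our constants are not explicit, and we do not claim that the limiting formula is accurate at such small $L$. Within the family (\ref{power}), the exponent $x=2$ is obtained exactly when $\gamma=1/12$.

Finally we turn to localization. The peak has the DOS of single-site oscillators, so one might expect its modes to be confined to a few sites. We show that their localization length cannot be that small.

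Let ${\cal G}_i(z)=(H-z)^{-1}_{0i}$ on the infinite lattice, and fix $s\in(0,1]$. Following the fractional moment criterion \cite{am}, we call a frequency window $(\omega,\omega')$ localized with length $\xi$ if
\begin{equation}\label{loc}
\av{|{\cal G}_i(z)|^s}\le{\rm const}\times e^{-|i|/\xi}
\end{equation}
for all sites $i$ and all $z$ with $\omega^2<{\rm Re}\,z<\omega'^2$ and $0<|{\rm Im}\,z|<1$. The constant may depend on the window and on the distribution.

The next result is a three-dimensional inequality of the type of the Thouless formula \cite{thouless}. It is related to the Kramers--Kronig sum rules for the mean free path \cite{carminati}. The use of subharmonicity in such problems goes back to Ref.~\cite{craig}.

\medskip\noindent{\bf Theorem 4.} {\it Consider any spring distribution with $\sigma>0$. If finitely many disjoint windows $(\omega_n,\omega_n')$, $\omega_n>0$, are localized with lengths $\xi_n$, then
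\begin{equation}\label{sum}
\sum_n\frac1{\xi_n}\int_{\omega_n}^{\omega_n'}\frac{d\omega}{\omega^2}\le\frac\pi{2\sqrt\sigma}.
\end{equation}}

\noindent{\it Proof.} For $\theta>0$, put $U_i(t)=\sum_j(e^{-tH})_{ij}\,e^{\theta(j_1-i_1)}$. This field is stationary. As the springs are bounded, it is bounded above and away from zero on finite time intervals. It obeys $\dot U_i=\sum_{j\sim i}k_{ij}[e^{\theta(j_1-i_1)}U_j-U_i]$. We divide by $U_i$, average, and combine the two orientations of each bond. This gives
\begin{equation}
\frac d{dt}\av{\ln U_0}=\sum_{\mu=1}^3\big\langle2k_\mu[\cosh(\theta\delta_{\mu1}+\nabla_\mu\ln U)-1]\big\rangle\ge\sigma\theta^2,
\end{equation}
where we used $2(\cosh v-1)\ge v^2$ and Eq.~(\ref{sigma}). Jensen's inequality yields $\av{U_0(t)}\ge e^{\sigma\theta^2t}$. Integrating against $e^{-\Omega^2t}$, we find for every $\Omega>0$ that
\begin{equation}\label{div}
\sum_ie^{\theta i_1}\av{{\cal G}_i(-\Omega^2)}=\infty\qquad\text{at }\theta=\Omega/\sqrt\sigma .
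\end{equation}

The function $V_i(\zeta)=\ln\av{|{\cal G}_i(\zeta^2)|^s}$ is subharmonic for ${\rm Im}\,\zeta>0$, being the logarithm of an average of functions with subharmonic logarithms. For ${\rm Im}\,\zeta\ge b>0$, the distance from $\zeta^2$ to $[0,\infty)$ is at least $b^2$. Hence $V_i\le-2s\ln b$ on this half-plane.

Now shrink each window to a compact subinterval $X_n$, and take $b<\Omega$ small. On the line ${\rm Im}\,\zeta=b$, Eq.~(\ref{loc}) gives $V_i\le{\rm const}-|i|/\xi_n$ whenever $|{\rm Re}\,\zeta|\in X_n$. A subharmonic function that is bounded above lies below the Poisson integral of its boundary values. Thus
\begin{equation}
V_i({\rm i}\Omega)\le{\rm const}-\kappa|i|,\qquad
\kappa=\frac2\pi\sum_n\frac1{\xi_n}\int_{X_n}\frac{(\Omega-b)\,d\omega}{\omega^2+(\Omega-b)^2},
\end{equation}
with a constant independent of the site $i$. Since $0\le{\cal G}_i(-\Omega^2)\le\Omega^{-2}$, it follows that $\av{{\cal G}_i(-\Omega^2)}\le{\rm const}\times e^{-\kappa|i|}$. This contradicts Eq.~(\ref{div}) unless $\kappa\le\Omega/\sqrt\sigma$. We let $b\to0$, restore the windows, divide by $\Omega$, and let $\Omega\to0$. This gives Eq.~(\ref{sum}). \hfill$\square$

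\medskip
For a single octave $(\omega,2\omega)$, the sum rule reads $\xi\ge\sqrt\sigma/\pi\omega$. An octave at any fixed multiple of $\omega_{\rm peak}$ is therefore either not localized in the sense of Eq.~(\ref{loc}), or it has
\begin{equation}
\xi\ge\ep^{-(1-p_c)/2+o(1)}\quad(\gamma=0),\qquad
\xi\ge C_\gamma^{-1}\ep^{-1/2}\quad(0<\gamma<1/4).
\end{equation}
Localization on a bounded number of lattice spacings requires $\omega$ to be at least of order $\omega_D$, and $\omega_D/\omega_{\rm peak}$ diverges. This supports the numerical finding \cite{krb} that localization sets in above the peak. It does not prove that the modes at the peak are extended, and it does not locate a mobility edge.

In summary, the low-frequency spectrum of a cubic lattice with independent random springs is that of single-site oscillators, up to an error governed by $B_{10}$. For the specific heat, this error is of optimal order for every distribution. For power-law distributions with $0\le\gamma<1/4$ and a small cut-off, the error is negligible compared with the peak. The boson peak then lies at a fixed multiple of $\sqrt{\km}$, has an explicit shape with a single maximum, and obeys Eq.~(\ref{law}) with $x=3-12\gamma$, up to the logarithmic factor found for $\gamma=0$. Although the peak is counted by single sites, the localization length of its modes is at least of the order of the sound wavelength.

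\end{document}
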